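\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Rnc}{\mathcal{R}_{\mathrm{nc}}}
\allowdisplaybreaks

\begin{document}

\title{The Resolvability Region of the Multiple-Access Channel with Strictly-Causal Cribbing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the channel resolvability region of the discrete memoryless multiple-access channel with strictly-causal cribbing, for every channel and every i.i.d.\ target, under both Kullback-Leibler divergence and variational distance. Helal, Bloch and Nosratinia gave an outer bound and an inner bound, the latter relying on a shared seed. We show that neither is tight in general. Without a seed there are two regimes, separated by a single-letter condition. If independent inputs can bring the output arbitrarily close to the target without revealing the cribbed symbol, the region is the known outer bound restricted by one entropy constraint. Otherwise, cribbing is useless. Achievability uses a random tree code with a covert start-up phase. The result extends to two-sided cribbing and, in the presence of common randomness, to partial cribbing. The same code yields the strong secrecy capacity region of the degraded multiple-access wiretap channel with strictly-causal cribbing.
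\end{abstract}

\section{Introduction}

Many coding theorems for secrecy and coordination depend on making a channel output look i.i.d.\ while spending little randomness at the input~\cite{Hayashi,Cuff}. The least rate that suffices is the \emph{channel resolvability}, a notion that grew out of Wyner's common information~\cite{WynerCI} and was defined by Han and Verd\'u~\cite{HV}. For the multiple-access channel (MAC) with non-cooperating encoders, the region of rates is known~\cite{Steinberg,Frey} and explicit codes are available~\cite{SC}.

Helal, Bloch and Nosratinia~\cite{HBN} brought cooperation into this problem through the cribbing model of Willems and van der Meulen~\cite{WM}. They found the resolvability region for degraded message sets, for non-causal cribbing and for causal cribbing. For \emph{strictly-causal} cribbing, where Encoder~2 sees the symbols of Encoder~1 with unit delay, they left two gaps. First, their inner bound requires $H(X_1|U)>I(U,X_1;Z)$, while their outer bound has no such condition. Second, their block-Markov scheme needs a secret seed to start, and they point out that the encoders may be unable to create one without disturbing the output~\cite[Remarks 3 and 4]{HBN}. Their later work~\cite{HBN2} treats other forms of cooperation and gives inner bounds for generalized feedback. To our knowledge, both gaps have remained open.

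This paper closes both gaps, with no assumption on the channel or the target (Theorem~\ref{th:main}). The proof has three parts.
(i)~The constraint $H(X_1|U)\ge I(U,X_1;Z)$ is necessary.
(ii)~A random tree code meets this constraint even when it holds with equality, using a reserve of only $O(\sqrt{n\log n})$ secret bits. Under a single-letter condition that we call \emph{self-starting}, the encoders can build this reserve at vanishing cost in divergence.
(iii)~When the condition fails, an observer of the output can track everything that is cribbed, and the region collapses to the non-cooperative one.
The proofs also cover two-sided cribbing and, with common randomness, the partial cribbing model of Permuter and Asnani~\cite{PA}.

We then turn to the MAC wiretap channel with strictly-causal cribbing, for which~\cite{HBN} gives an achievable strong secrecy region but no converse. For a degraded eavesdropper, we show that this region, with a time-sharing variable added, is the secrecy capacity region.

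Several of our tools come from earlier work. Constraints in which the entropy of observed actions pays for coordination appear in~\cite{GHN,CZ}. The balance between generating and spending \emph{secret} correlation was identified by Gossner and Tomala~\cite{GT} for repeated games. These works concern long-run averages, which are unaffected by a short initial phase. Our analysis of the tree code combines the Jensen argument of Hou and Kramer~\cite{HK} with conditioning on a distinguished path, a standard device for branching random walks~\cite{LPP,Lyons}. Merhav~\cite{Merhav} related tree codes to such models in source coding. The start-up phase borrows from covert communication and covert key generation~\cite{Bloch,TB}. In particular, it uses Bloch's observation~\cite{Bloch} that order $\sqrt n\log n$ bits can be sent covertly to a receiver who recognizes the rare symbols with certainty.

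Section~\ref{sec:notation} fixes notation. Section~\ref{sec:main} defines the problem and states the resolvability results, Section~\ref{sec:secrecy} states the secrecy result, and Section~\ref{sec:proofs} proves the resolvability results. The remaining proofs are in the appendices.

\section{Notation}
\label{sec:notation}

Alphabets are finite, logarithms are to base~2, and rates are nonnegative. We write $[n]=\{1,\dots,n\}$, $X^n=(X_1,\dots,X_n)$ and $x^+=\max(x,0)$. The Kullback-Leibler (KL) divergence is $\D(P\|Q)$, and the variational distance is $\V(P,Q)=\sum_x|P(x)-Q(x)|$. For $S\subseteq\{1,2\}$ we put $X_S=(X_k)_{k\in S}$, $R_S=\sum_{k\in S}R_k$ and $N_S=\prod_{k\in S}N_k$. Thus $X_\emptyset$ is constant, $R_\emptyset=0$ and $N_\emptyset=1$.

\emph{With high probability} (w.h.p.) means with probability $1-O(n^{-2})$. If $\xi_1,\dots,\xi_n$ are independent and bounded by a constant that does not depend on $n$, then Hoeffding's inequality and a union bound give
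\begin{equation}
\max_{j\le n}\Big|\sum_{i\le j}(\xi_i-\E\xi_i)\Big|=O\big(\sqrt{n\log n}\big)\quad\text{w.h.p.}
\label{eq:hoeff}
\end{equation}
In particular, for each distribution $P_V$ there are sequences $v^n$ in which every letter $v$ occurs $jP_V(v)+O(\sqrt{n\log n})$ times among the first $j$ entries, for all $j\le n$. We call them \emph{balanced} for $P_V$.

\section{Problem Definition and Main Results}
\label{sec:main}

\subsection{Problem Definition: Channel Resolvability with Strictly-Causal Cribbing}

Let $W(z|x_1,x_2)$ be a discrete memoryless MAC, and let $Q$ be a target distribution on $\cZ$ with support $\cZ_+$. Two functions $g_1,g_2$ specify what is cribbed. We write $T_k=g_k(X_k)$ and $T=(T_1,T_2)$, and $T_i=(T_{1i},T_{2i})$ for the value of $T$ at time $i$. The indices $M_0,M_1,M_2$ are independent, and $M_k$ is uniform on $[N_k]$ with $N_k=\lceil2^{nR_k}\rceil$. A code consists of deterministic maps
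\begin{equation}
X_{ki}=f_{ki}(M_0,M_k,T^{i-1}),\qquad k\in\{1,2\},\ i\in[n].
\end{equation}
The index $M_0$ is common randomness. In the model \emph{without common randomness}, $N_0=1$.

The \emph{one-sided model} has no common randomness, $g_1$ equal to the identity and $g_2$ constant, so that $T=X_1$. Then $X_1^n$ is a function of $M_1$, and $X_{2i}$ is a function of $(M_2,X_1^{i-1})$. This is exactly the strictly-causal model defined in~\cite{HBN}.

\begin{definition}
\label{def:ach}
A rate tuple is achievable if some sequence of codes with these rates has $\D(P_{Z^n}\|Q^{\otimes n})\to0$. The resolvability region is the closure of the achievable tuples.
\end{definition}

A \emph{product input} is a distribution $\pi=P_{X_1}\times P_{X_2}$. We denote its output distribution by $Q_\pi$, and probabilities and entropies under it by $\Pb_\pi$ and $H_\pi$. It is \emph{exact} if $Q_\pi=Q$.

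\begin{definition}
The pair $(W,Q)$ is \emph{self-starting} if
\begin{equation}
\inf\big\{\D(Q_\pi\|Q):\ \pi\text{ is a product input with }H_\pi(T|Z)>0\big\}=0,
\end{equation}
where the infimum of the empty set is $\infty$.
\end{definition}

For instance, in the one-sided model with $|\mathcal X_1|\ge2$ and all entries of $W$ positive, $(W,Q)$ is self-starting if and only if an exact product input exists.

Let $\cP$ be the set of distributions of the form
\begin{equation}
P_UP_{X_1|U}P_{X_2|U}W
\label{eq:form}
\end{equation}
with output marginal $Q$. The \emph{non-cooperative region} $\Rnc$ (cf.~\cite{Frey}) consists of the pairs $(R_1,R_2)$ with $R_S\ge I(X_S;Z|U)$ for all $S\subseteq\{1,2\}$, for some $P\in\cP$ under which $Z$ is independent of $U$. It is empty if there is no exact product input.

\subsection{Statement of Main Results}

The best previous bounds are the following.

\begin{theorem}[{\cite[Theorem 4]{HBN}}]
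\label{th:HBN}
In the one-sided model, every achievable pair satisfies
\begin{align}
R_1&\ge I(U,X_1;Z),\label{eq:r1}\\
R_2&\ge I(X_1,X_2;Z)-H(X_1|U),\label{eq:r2}\\
R_1+R_2&\ge I(X_1,X_2;Z)\label{eq:r12}
\end{align}
for some $P\in\cP$. If the encoders are given a shared seed of vanishing rate, then the pairs satisfying \eqref{eq:r1}--\eqref{eq:r12} for some $P\in\cP$ with $H(X_1|U)>I(U,X_1;Z)$ lie in the resolvability region.
\end{theorem}

Our main result gives the region itself.

\begin{theorem}
\label{th:main}
Consider the one-sided model with arbitrary $W$ and $Q$. If $(W,Q)$ is self-starting, the resolvability region consists of the pairs that satisfy \eqref{eq:r1}--\eqref{eq:r12} for some $P\in\cP$ with
\begin{equation}
H(X_1|U)\ge I(U,X_1;Z).
\label{eq:balance}
\end{equation}
If $(W,Q)$ is not self-starting, the resolvability region is $\Rnc$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:noseed}.
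\end{proof}

Constraint \eqref{eq:balance} is equivalent to $H(X_1|U,Z)\ge I(U;Z)$. The left side is the rate at which cribbing creates shared randomness that is hidden from the output. The right side is the rate at which correlating the inputs uses that randomness up. Self-starting decides whether the first such bits can be obtained.

To state the extensions, define for $P$ of the form \eqref{eq:form} and $S\subseteq\{1,2\}$
\begin{equation}
\rho_S(P)=H(Z)-H(T,Z|U,X_S)=I(U,X_S;Z)-H(T|U,X_S,Z).
\label{eq:rho}
\end{equation}

\begin{theorem}
\label{th:common}
For arbitrary $W,Q,g_1,g_2$, the resolvability region with common randomness consists of the triples $(R_0,R_1,R_2)$ such that, for some $P\in\cP$,
\begin{equation}
R_0+R_S\ge\rho_S(P)\qquad\text{for all }S\subseteq\{1,2\}.
\label{eq:general}
\end{equation}
\end{theorem}
\begin{proof}
See Section~\ref{sec:common}.
\end{proof}

When $T=X_1$, the chain rule gives
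\begin{equation}
\begin{aligned}
\rho_\emptyset&=I(U,X_1;Z)-H(X_1|U),&\rho_{\{1\}}&=I(U,X_1;Z),\\
\rho_{\{2\}}&=I(X_1,X_2;Z)-H(X_1|U),\qquad&\rho_{\{1,2\}}&=I(X_1,X_2;Z).
\end{aligned}
\label{eq:special}
\end{equation}
Hence, with a seed of vanishing rate, the region is given by \eqref{eq:r1}--\eqref{eq:balance} for \emph{every} $(W,Q)$.

\begin{theorem}
\label{th:two}
Let $g_1$ be the identity, let $W,Q,g_2$ be arbitrary, and suppose that there is no common randomness. If $(W,Q)$ is self-starting, the resolvability region consists of the pairs that satisfy \eqref{eq:general} with $R_0=0$ for some $P\in\cP$. Otherwise it is $\Rnc$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:noseed}.
\end{proof}

By \eqref{eq:special}, Theorem~\ref{th:main} is the case of constant $g_2$. Taking $g_2$ to be the identity settles two-sided cribbing.

\begin{remark}
We prove achievability for KL divergence and the converses for variational distance. By Pinsker's inequality, Theorems~\ref{th:main}--\ref{th:two} therefore hold with either measure in Definition~\ref{def:ach}. It suffices to take $|\mathcal U|\le|\cZ|+5$.
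\end{remark}

If some $P\in\cP$ satisfies \eqref{eq:balance} strictly, mixing with it shows that \eqref{eq:r1}--\eqref{eq:balance} describe the closure of the inner bound of Theorem~\ref{th:HBN}. Such a $P$ need not exist, as the next example shows.

\begin{example}
\label{ex}
Let $\cZ=\{0,1\}^5\cup\{\mathsf e\}$, with $Q$ uniform on $\{0,1\}^5$. Each input alphabet is divided into three classes $\mathsf A,\mathsf B_0,\mathsf B_1$. Inputs from different classes produce $\mathsf e$.
\begin{itemize}
\item In class $\mathsf A$, Encoder~1 has $\ell_A$ letters and Encoder~2 has the letters $x_2\in\{0,1\}^4$. The output is $x_2$ followed by a fair bit.
\item In class $\mathsf B_b$, Encoder~1 has $\ell_B$ letters and Encoder~2 has one. The output is $b$ followed by four independent fair bits.
\item Optionally, Encoder~1 has a further letter $\star$ in class $\mathsf A$. With it, the output is $x_2$ followed by $0$.
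\end{itemize}
For $T=X_1$, the infimum of $R_1+R_2$ over each region is as follows (see Appendix~\ref{app:example}).
\begin{center}
\upshape
\begin{tabular}{l|cc|cc}
&\multicolumn{2}{c|}{Theorem~\ref{th:HBN}}&\multicolumn{2}{c}{Exact region}\\
$(\ell_A,\ell_B)$&outer&inner&with seed&without seed\\\hline
$(2,1)$&$2$&$5/2$&$5/2$&$5/2$\\
$(1,4)$&$1$&$1$&$1$&$4$\\
$(1,2)$&$1$&empty&$1$&$4$\\
$(1,2)$ with $\star$&$1$&empty&$1$&$1$
\end{tabular}
\end{center}
\end{example}

The outer bound is loose in the first row, and the inner bound is loose in the last. In the second row the inner bound fails without a seed, although a product input generates $Q$. The last two rows differ only by a letter that has probability zero under every $P\in\cP$, yet this letter lowers the sum rate from $4$ to $1$.

\section{Strong Secrecy from Channel Resolvability}
\label{sec:secrecy}

Now let the channel have a legitimate output $Y$ and a degraded eavesdropper output $Z$, so that $W(y,z|x_1,x_2)=W(y|x_1,x_2)W(z|y)$. Encoder~$k$ has a uniform message $M_k$ of rate $R_k$ and unlimited local randomness $K_k$. These four variables are independent, and nothing is shared in advance. The inputs are $X_{1i}=f_{1i}(M_1,K_1)$ and $X_{2i}=f_{2i}(M_2,K_2,X_1^{i-1})$.

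\begin{definition}
The strong secrecy capacity region is the closure of the set of pairs $(R_1,R_2)$ for which some sequence of codes allows $(M_1,M_2)$ to be decoded from $Y^n$ with vanishing error probability while $I(M_1,M_2;Z^n)\to0$.
\end{definition}

\begin{theorem}
\label{th:secrecy}
The strong secrecy capacity region of the degraded MAC wiretap channel with strictly-causal cribbing is the closure of the set of pairs such that
\begin{align}
R_1&\le H(X_1|U)-I(U,X_1;Z|V),\label{eq:s1}\\
R_2&\le I(X_2;Y|U,X_1),\label{eq:s2}\\
R_1+R_2&\le H(X_1|U)+I(X_2;Y|U,X_1)-I(X_1,X_2;Z|V),\label{eq:s3}\\
R_1+R_2&\le I(X_1,X_2;Y|V)-I(X_1,X_2;Z|V)\label{eq:s4}
\end{align}
for some distribution $P_{VU}P_{X_1|U}P_{X_2|U}W$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:secrecy}.
\end{proof}

For constant $V$ this is the inner bound of~\cite[Proposition 3]{HBN}, which does not assume degradedness. What is new here is the converse, the variable $V$, and a code that needs no shared initialization.

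\section{Proofs of Main Results}
\label{sec:proofs}

\subsection{A Random Tree Code}
\label{sec:tree}

For each $i\in[n]$, fix a distribution $P_i$ of the form \eqref{eq:form}. Its output marginal $Q_i$ need not equal $Q$. Put $\bar Q=Q_1\times\dots\times Q_n$. A \emph{node} at depth $i$ is a pair $\nu=(m_0,t^{i-1})$. The nodes are labeled independently of one another, as follows.
\begin{itemize}
\item Draw $U(\nu)$ from $P_i(u)$.
\item Given $U(\nu)$, draw $X_k(\nu,m_k)$ from $P_i(x_k|U(\nu))$, independently for all $k\in\{1,2\}$ and $m_k\in[N_k]$.
\end{itemize}
At time $i$ both encoders know the node $\nu_i=(M_0,T^{i-1})$, and Encoder~$k$ sends $X_k(\nu_i,M_k)$. We call $\nu_1,\dots,\nu_n$ the \emph{visited} nodes.

Let $M=(M_0,M_1,M_2)$, $U_i=U(\nu_i)$ and $\Omega=(M,U^n,X_1^n,X_2^n,Z^n)$. Expectations include the random code, whereas $P_{Z^n}$ denotes the output distribution of a given code. Each step reads labels at a new depth, so the tuples $(U_i,X_{1i},X_{2i},Z_i)$ are independent with laws $P_i$. In particular $\E P_{Z^n}=\bar Q$. Define
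\begin{equation}
a_{S,i}=\frac{P_i(T_i,Z_i|U_i,X_{S,i})}{Q_i(Z_i)},\qquad
b_{S,i}=\frac{P_i(Z_i|U_i,X_{S,i})}{Q_i(Z_i)},\qquad
A_{S,j}=\prod_{i\le j}a_{S,i},
\end{equation}
with $A_{S,0}=1$. The process $\log A_{S,j}$ has independent increments, with means
\begin{equation}
\E\log a_{S,i}=\rho_S(P_i).
\label{eq:drift}
\end{equation}
For any index triple $m$, let $x_1^n(m),x_2^n(m)$ be the inputs that the code produces from $m$, and put
\[
L(m)=\frac{W^{\otimes n}(Z^n|x_1^n(m),x_2^n(m))}{\bar Q(Z^n)}.
\]

\begin{lemma}
\label{lem:tree}
If $m_0\ne M_0$, then $\E[L(m)|\Omega]=1$. If $m_0=M_0$ and $S=\{k\in\{1,2\}:m_k=M_k\}$, then
\begin{equation}
\E[L(m)|\Omega]=\Lambda_S\triangleq1+\sum_{j=1}^nA_{S,j-1}(b_{S,j}-1).
\label{eq:Lambda}
\end{equation}
Consequently,
\begin{equation}
\E\,\D(P_{Z^n}\|\bar Q)\le\E\log\bigg(1+\sum_{S\subseteq\{1,2\}}\frac1{N_0N_S}\sum_{j=1}^nA_{S,j-1}(b_{S,j}-1)^+\bigg).
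\label{eq:oneshot}
\end{equation}
\end{lemma}

\begin{proof}
A value of $\Omega$ specifies the visited nodes and, at each of them, the three labels $U(\nu_i)$, $X_1(\nu_i,M_1)$ and $X_2(\nu_i,M_2)$. Its probability given the code depends on no other label. So, given $\Omega$, the nodes are still independent, the unvisited nodes keep their original law, and the other labels at $\nu_i$ are independent with laws $P_i(x_k|U_i)$.

Condition on $\Omega$ and run the code with the indices $m$. The ratio $L(m)$ is the product of the factors $W(Z_i|x_{1i}(m),x_{2i}(m))/Q_i(Z_i)$. There are two cases at depth $i$.
\begin{itemize}
\item The run is at an unvisited node. Then the $i$-th factor has mean $1$, and all later nodes of the run are unvisited too. This proves the claim for $m_0\ne M_0$.
\item The run is at $\nu_i$. Then its inputs are $X_{ki}$ for $k\in S$, and independent draws from $P_i(x_k|U_i)$ for $k\notin S$. The $i$-th factor has mean $b_{S,i}$. Of this, $a_{S,i}$ comes from the event that the run produces the cribbed symbol $T_i$ and so stays on the visited path.
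\end{itemize}
Splitting according to the first time $j$, if any, at which the cribbed symbol differs from $T_j$ gives
\[
\E[L(m)|\Omega]=\sum_{j=1}^nA_{S,j-1}(b_{S,j}-a_{S,j})+A_{S,n}.
\]
Since $A_{S,j-1}a_{S,j}=A_{S,j}$, this equals $\Lambda_S$. Finally,
\begin{align*}
\E\,\D(P_{Z^n}\|\bar Q)=\E\log\frac{\sum_mL(m)}{N_0N_1N_2}
\le\E\log\frac{\sum_m\E[L(m)|\Omega]}{N_0N_1N_2}
\end{align*}
by Jensen's inequality. The triples with $m_0=M_0$ and a given $S$ make up a fraction at most $1/(N_0N_S)$ of all triples, and \eqref{eq:oneshot} follows.
\end{proof}

In the next lemma, the distributions $P_i$ and the integer $r\in\{0,\dots,n\}$ may depend on $n$.

\begin{lemma}
\label{lem:suff}
Suppose that all positive values of all $Q_i$ are at least $1/\beta$ for a constant $\beta$, and that $U$ is constant under $P_i$ for $i\le r$. Suppose also that, w.h.p.,
\begin{equation}
A_{S,j}\le N_0N_S/n^2
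\label{eq:suff}
\end{equation}
for all $S\ne\emptyset$ and $0\le j<n$, and for $S=\emptyset$ and $r\le j<n$. Then $\E\,\D(P_{Z^n}\|\bar Q)=O(1/n)$.
\end{lemma}

\begin{proof}
We have $a_{S,j}\le b_{S,j}\le\beta$, and $b_{\emptyset,j}=1$ for $j\le r$. The argument of the logarithm in \eqref{eq:oneshot} is therefore at most $1+4\beta/n$ when \eqref{eq:suff} holds, and at most $1+4n\beta^n$ always. The expectation is at most $O(1/n)+O(n^{-2})\,O(n)$.
\end{proof}

\subsection{Theorem~\ref{th:common}: Cribbing with Common Randomness}
\label{sec:common}

\subsubsection{Achievability}
Let $P\in\cP$ and the rates satisfy \eqref{eq:general}. After an arbitrarily small increase of $R_0$, we have $R_0+R_S>\rho_S(P)^+$ for all $S$. Use the tree code with $P_i=P$ for all $i$. By \eqref{eq:hoeff} and \eqref{eq:drift}, w.h.p.
\[
\log A_{S,j}\le n\rho_S(P)^++O\big(\sqrt{n\log n}\big)\qquad\text{for all }S,j.
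\]
Lemma~\ref{lem:suff} applies with $r=0$ and $\bar Q=Q^{\otimes n}$. Some code does at least as well as the average.

\subsubsection{Converse}
Take codes with $\V(P_{Z^n},Q^{\otimes n})\to0$. Two distributions on a set $\mathcal A$ at variational distance $\theta\le1/2$ have entropies within $\theta\log(|\mathcal A|/\theta)$ of each other~\cite[Lemma 2.7]{CK}. Hence $H(Z^n)=nH(Q)+o(n)$. For every $S$,
\begin{align}
\log(N_0N_S)&\ge I(M_0,M_S;T^n,Z^n)\nonumber\\
&\ge H(Z^n)-\sum_{i}H(T_i,Z_i|M_0,M_S,T^{i-1},Z^{i-1})\nonumber\\
&\ge nH(Q)-\sum_iH(T_i,Z_i|M_0,T^{i-1},X_{S,i})-o(n),
\label{eq:conv}
\end{align}
where the last step holds because $X_{S,i}$ is a function of $(M_0,M_S,T^{i-1})$.

Given $M_0=m_0$, the event $T^{i-1}=t^{i-1}$ is the intersection over $k=1,2$ of the events
\[
\{g_k(f_{kj}(m_0,M_k,t^{j-1}))=t_{kj}\text{ for all }j<i\}.
\]
So $M_1$ and $M_2$, and with them $X_{1i}$ and $X_{2i}$, are independent given $(M_0,T^{i-1})$, as in~\cite{WM,PA}. Let $J$ be uniform on $[n]$ and independent of everything else, and set
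\begin{equation}
U=(J,M_0,T^{J-1}),\qquad X_k=X_{kJ},\qquad Z=Z_J.
\label{eq:ident}
\end{equation}
This distribution has the form \eqref{eq:form} and its output marginal tends to $Q$. By \eqref{eq:conv}, it satisfies $R_0+R_S\ge H(Q)-H(T,Z|U,X_S)-o(1)$.

To pass to the limit, associate with each distribution of the form \eqref{eq:form} the vector
\begin{equation}
\Gamma=\Big(P_Z,\ \big(H(T,Z|U,X_S)\big)_{S\subseteq\{1,2\}},\ \V(P_{UZ},P_U\times Q)\Big).
\label{eq:Gamma}
\end{equation}
Its last coordinate will be needed in Section~\ref{sec:noseed}. The vector $\Gamma$ is the average over $u$ of a continuous function of the product input $P_{X_1X_2|U=u}$. Its possible values therefore form the convex hull of a compact set in dimension $|\cZ|+4$. This hull is compact, and by Carath\'eodory's theorem each of its points is attained with $|\mathcal U|\le|\cZ|+5$. A limit point of the vectors obtained from \eqref{eq:ident} gives a $P\in\cP$ that satisfies \eqref{eq:general}. The same compactness argument shows that the regions in Theorems~\ref{th:main}--\ref{th:two} are closed.

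\subsection{Theorems~\ref{th:main} and~\ref{th:two}: Cribbing without Common Randomness}
\label{sec:noseed}

It suffices to prove Theorem~\ref{th:two}, so let $N_0=1$ and let $g_1$ be the identity. Call a product input $\pi$ \emph{admissible} if $Q_\pi(\cZ_+)=1$. The following lemma gives a quantitative form of each of the two regimes.

\begin{lemma}
\label{lem:dich}
If $(W,Q)$ is self-starting, then (A) below holds. Otherwise (B) holds.
\begin{itemize}
\item[(A)] There is an exact product input $\pi^*$ such that either
\begin{itemize}
\item[(i)] $H_{\pi^*}(T|Z)>0$, or
\item[(ii)] some value $(t^\circ,z^\circ)$ of $(T,Z)$ has probability zero under $\pi^*$, and has probability $\theta>0$ under an admissible product input $\pi'$ that shares one of its two factors with $\pi^*$.
\end{itemize}
\item[(B)] There are constants $\eta>0$ and $C<\infty$, and a function $\phi_\pi$ for each product input $\pi$, such that
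\begin{equation}
\Pb_\pi\big(T\ne\phi_\pi(Z)\big)\le C\,\Pb_\pi(Z\notin\cZ_+)\quad\text{whenever }\V(Q_\pi,Q)\le\eta.
\label{eq:B}
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:dich}.
\end{proof}

\subsubsection{Achievability}
Suppose that $(W,Q)$ is self-starting, and let $P\in\cP$ and $(R_1,R_2)$ satisfy \eqref{eq:general} with $R_0=0$. In particular $\rho_\emptyset(P)\le0$. Put $\mu=\min_{z\in\cZ_+}Q(z)$ and $\beta=2/\mu$. After an arbitrarily small increase of both rates, there is $\gamma\in(0,1)$ with
\[
R_S>\rho_S(P)^++\gamma\log\beta\qquad\text{for all }S\ne\emptyset.
\]
In case (i) of Lemma~\ref{lem:dich}, let $\pi=\pi^*$. In case (ii), let
\[
\pi=(1-\delta)\pi^*+\delta\pi',\qquad\delta=n^{-1/2}(\log n)^{-1/4}.
\]
This is a product input because $\pi^*$ and $\pi'$ share a factor. Use the tree code with input $\pi$ and constant $U$ for $i\le r=\lfloor\gamma n\rfloor$, and with $P_i=P$ for $i>r$. For large $n$, every $Q_i$ has support $\cZ_+$ and is at least $1/\beta$ there.

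We check \eqref{eq:suff}. Applying \eqref{eq:hoeff} to the times $i>r$, and using $a_{S,i}\le\beta$ for $i\le r$, we get w.h.p.
\begin{align}
\log A_{S,j}&\le\gamma n\log\beta+n\rho_S(P)^++O\big(\sqrt{n\log n}\big)&&(S\ne\emptyset,\ j\ge0),\nonumber\\
\log A_{\emptyset,j}&\le\log A_{\emptyset,r}+O\big(\sqrt{n\log n}\big)&&(j\ge r).\label{eq:reserve}
\end{align}
The first line gives \eqref{eq:suff} for $S\neq\emptyset$. For the second, note that
\[
-\log A_{\emptyset,r}=\sum_{i\le r}\log\frac1{\Pb_\pi(T_i|Z_i)}
\]
is a sum of nonnegative i.i.d.\ terms. It measures the secret reserve built during the first $r$ steps.

In case (i) the reserve is $rH_{\pi^*}(T|Z)+O(\sqrt{n\log n})$ w.h.p., which is linear in $n$. In case (ii) the value $(t^\circ,z^\circ)$ has probability $\delta\theta$ at each step, and each occurrence contributes at least $\log\frac1{\beta\delta}$. By the Chernoff bound, it occurs at least $r\delta\theta/2$ times, except with probability at most $e^{-r\delta\theta/8}=O(n^{-2})$. So, for a constant $c_0>0$, w.h.p.
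\[
-\log A_{\emptyset,r}\ge\frac{r\delta\theta}2\log\frac1{\beta\delta}\ge c_0\sqrt n\,(\log n)^{3/4}.
\]
In both cases the reserve is of larger order than the fluctuation in \eqref{eq:reserve}, so \eqref{eq:suff} also holds for $S=\emptyset$.

Since $\E P_{Z^n}=\bar Q$, Lemma~\ref{lem:suff} gives
\[
\E\,\D(P_{Z^n}\|Q^{\otimes n})=\E\,\D(P_{Z^n}\|\bar Q)+\D(\bar Q\|Q^{\otimes n})=O(1/n)+r\,\D(Q_\pi\|Q).
\]
The last term is zero in case (i). In case (ii), bounding the divergence by the $\chi^2$ distance gives
\[
r\,\D(Q_\pi\|Q)\le n\delta^2\log e\sum_{z\in\cZ_+}\frac{(Q_{\pi'}(z)-Q(z))^2}{Q(z)}=O\big((\log n)^{-1/2}\big).
\]
This proves achievability in the self-starting case.

The region $\Rnc$ is always achievable by ignoring the cribbed symbols. Indeed, let $P\in\cP$ have $Z$ independent of $U$, and let $R_S>I(X_S;Z|U)$ for $S\ne\emptyset$. Take $u^n$ balanced for $P_U$. Use the tree code with $g_1,g_2$ replaced by constants, and with $P_i$ given by the product input $P_{X_1X_2|U=u_i}$ and a constant auxiliary variable. Then $Q_i=Q$, and w.h.p.\ $\log A_{S,j}\le nI(X_S;Z|U)+O(\sqrt{n\log n})$ for all $S,j$. Lemma~\ref{lem:suff} applies with $r=n$.

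\subsubsection{Converse}
In the self-starting case, the converse is that of Theorem~\ref{th:common} with $N_0=1$. Suppose then that $(W,Q)$ is not self-starting, so that (B) holds. Fix a code and put $\epsilon=\V(P_{Z^n},Q^{\otimes n})$. We show that the whole sequence $T^n$ can be recovered causally from $Z^n$ with error probability $O(\epsilon)$, uniformly in $n$.

Since $g_1$ is the identity,
\begin{align}
P(t^{i-1},z^{i-1}|m_1,m_2)={}&\prod_{j<i}\one\{f_{1j}(m_1,t^{j-1})=t_{1j}\}\nonumber\\
&\times\prod_{j<i}\one\{g_2(f_{2j}(m_2,t^{j-1}))=t_{2j}\}\,W\big(z_j|t_{1j},f_{2j}(m_2,t^{j-1})\big).
\label{eq:factor}
\end{align}
The first product does not involve $m_2$, and the second does not involve $m_1$. Hence the conditional law $\pi_i(t^{i-1},z^{i-1})$ of $(X_{1i},X_{2i})$ given $(T^{i-1},Z^{i-1})=(t^{i-1},z^{i-1})$ is a product input. For histories of probability zero, let $\pi_i$ be an arbitrary product input. Define recursively
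\[
\hat\pi_i=\pi_i(\hat T^{i-1},Z^{i-1}),\qquad\hat T_i=\phi_{\hat\pi_i}(Z_i).
\]
Thus $\hat\pi_i$ is a function of $Z^{i-1}$, and $\hat T_i$ is a function of $Z^i$. With $\min\emptyset=\infty$, let
\[
\tau=\min\{i:\hat T_i\ne T_i\},\quad
\sigma=\min\{i:\V(Q_{\hat\pi_i},Q)>\eta\},\quad
\kappa=\min\{i:Z_i\notin\cZ_+\}.
\]
On the event $\tau\ge i$, the estimate $\hat\pi_i$ is the true conditional law of the inputs at time $i$. Also $\Pb(\kappa<\infty)\le\epsilon$.

First consider errors before time $\sigma$. The event $G_i=\{\sigma>i,\tau\ge i,\kappa\ge i\}$ is determined by $(T^{i-1},Z^{i-1})$, so \eqref{eq:B} gives $\Pb(G_i,\tau=i)\le C\,\Pb(G_i,\kappa=i)$. Summing over $i$ yields $\Pb(\tau<\sigma,\tau\le\kappa)\le C\epsilon$, and therefore
\begin{equation}
\Pb(\tau<\sigma)\le(C+1)\epsilon.
\label{eq:before}
\end{equation}

Next, if time $\sigma$ is reached without error, the output can be distinguished from the target. To quantify this, let
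\[
s_\pi(z)=\operatorname{sign}(Q_\pi(z)-Q(z)),\qquad\psi_\pi(z)=s_\pi(z)-\sum_{z'}Q(z')s_\pi(z').
\]
Then $|\psi_\pi|\le2$, and $\psi_\pi$ has mean $0$ under $Q$ and mean $\V(Q_\pi,Q)$ under $Q_\pi$. The statistic
\[
F=\sum_{i=1}^n\one\{\sigma=i\}\,\psi_{\hat\pi_i}(Z_i)
\]
is a function of $Z^n$ with $|F|\le2$. It has mean zero under $Q^{\otimes n}$, because $\hat\pi_i$ and the event $\sigma=i$ depend only on $Z^{i-1}$. Hence $\E F\le2\epsilon$. On the other hand, the event $\{\sigma=i\le\tau\}$ is determined by $(T^{i-1},Z^{i-1})$, and on it the conditional mean of $\psi_{\hat\pi_i}(Z_i)$ exceeds $\eta$. Therefore
\begin{equation}
2\epsilon\ge\E F\ge\eta\,\Pb(\sigma<\infty,\sigma\le\tau)-2\,\Pb(\tau<\sigma).
\label{eq:after}
\end{equation}
Combining \eqref{eq:before} and \eqref{eq:after},
\[
\Pb(\hat T^n\ne T^n)\le\Pb(\tau<\sigma)+\Pb(\sigma<\infty,\sigma\le\tau)\le C'\epsilon,\qquad C'=C+1+\frac{2C+4}\eta.
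\]

Let $\lambda_i$ be the law that $\hat T^{i-1}$ would have if $Z^{i-1}$ were distributed as $Q^{\otimes(i-1)}$. Then
\[
\V(P_{T^{i-1}Z_i},\lambda_i\times Q)\le\V(P_{T^{i-1}Z_i},P_{\hat T^{i-1}Z_i})+\V(P_{\hat T^{i-1}Z_i},\lambda_i\times Q)\le(2C'+1)\epsilon.
\]
The same bound holds for $\V(P_{T^{i-1}},\lambda_i)$, so $\V(P_{T^{i-1}Z_i},P_{T^{i-1}}\times Q)\le(4C'+2)\epsilon$ for every $i$.

Averaging over $i$ shows that, for the variables \eqref{eq:ident}, the last coordinate of \eqref{eq:Gamma} is at most $(4C'+2)\epsilon$. Along a sequence of codes with $\epsilon\to0$, the limit distribution $P$ found in Section~\ref{sec:common} therefore has $Z$ independent of $U$. In other words, $P_{X_1X_2|U=u}$ is exact for each $u$ of positive probability. As $(W,Q)$ is not self-starting, this forces $H(T|U,Z)=0$. By \eqref{eq:rho}, $R_S\ge\rho_S(P)=I(X_S;Z|U)$ for all $S$, so $(R_1,R_2)\in\Rnc$.

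\section{Conclusion}

Two conditions govern the value of strictly-causal cribbing for resolvability. The encoders must create hidden shared randomness at least as fast as they use it, and they must be able to create the first bits unnoticed. Together these conditions determine the region for every channel and target, which completes the four scenarios of~\cite{HBN}. The tree code that attains the region also attains the strong secrecy capacity region against a degraded eavesdropper. Two cases are not settled here: secrecy against a general eavesdropper, and resolvability without common randomness when \emph{both} inputs are only partially cribbed. In the latter case the factorization \eqref{eq:factor} can fail.

\appendices

\section{Proof of Lemma~\ref{lem:dich}}
\label{app:dich}

The lemma follows from three implications.

\emph{(A) implies self-starting.} This is immediate in case (i). In case (ii), consider the product input $(1-\delta)\pi^*+\delta\pi'$ with $0<\delta<1$. Its output divergence from $Q$ tends to zero with $\delta$, because $\pi'$ is admissible. Admissibility also gives $z^\circ\in\cZ_+$, so under $\pi^*$ the output $z^\circ$ occurs together with some value of $T$ other than $t^\circ$. Under the mixture it occurs with both values, so $H(T|Z)>0$.

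\emph{(B) excludes self-starting.} If $\D(Q_\pi\|Q)$ is small enough, then $\pi$ is admissible and $\V(Q_\pi,Q)\le\eta$. By \eqref{eq:B}, $H_\pi(T|Z)=0$.

\emph{If (A) fails, then (B) holds.} Fix an exact input $\pi^*=p^*\times q^*$. Since (i) fails, $T=\phi(Z)$ almost surely under $\pi^*$, for some function $\phi$ on $\cZ$. Write $1_x$ for the point mass at $x$, and put
\[
\cF_1=\{x_1:1_{x_1}\times q^*\text{ is not admissible}\},\qquad
\cF_2=\{x_2:p^*\times1_{x_2}\text{ is not admissible}\}.
\]
The failure of (ii) has two consequences. If $x_1\notin\cF_1$, then $p^*(x_1)>0$, because $T$ includes $X_1$. If $x_2\notin\cF_2$, then $T=\phi(Z)$ almost surely under $p^*\times1_{x_2}$. So $T=\phi(Z)$ almost surely for every input pair with $x_1\notin\cF_1$ and $x_2\notin\cF_2$. For any $\pi=p\times q$ it follows that
\[
\Pb_\pi(T\ne\phi(Z))\le p(\cF_1)+q(\cF_2).
\]
Let $w$ be the smallest positive value taken by $W$, $p^*$ or $q^*$. The inputs $\pi$ with $p\ge p^*/2$ and $q\ge q^*/2$ form a neighborhood of $\pi^*$. For them, the definitions of $\cF_1$ and $\cF_2$ give
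\[
\Pb_\pi(Z\notin\cZ_+)\ge\frac{w^2}2\max\{p(\cF_1),q(\cF_2)\}.
\]
Hence the inequality in \eqref{eq:B} holds on an open neighborhood of $\pi^*$, with $\phi_\pi=\phi$ and $C=4/w^2$.

The exact inputs form a compact set, possibly empty. Cover it by finitely many such neighborhoods, and take $C$ at least as large as each of their constants. The product inputs outside this cover form a compact set on which $\V(Q_\pi,Q)>0$, so on that set $\V(Q_\pi,Q)$ exceeds some $\eta>0$. Choosing $\phi_\pi$ arbitrarily there gives (B).

\section{Calculations for Example~\ref{ex}}
\label{app:example}

Let $P\in\cP$. Since $Q(\mathsf e)=0$, each product input $P_{X_1X_2|U=u}$ is supported on a single class. The letter $\star$ has probability zero, since otherwise the last output bit would be biased. If $\lambda$ is the total probability of the classes $\mathsf B_0$ and $\mathsf B_1$, then
\[
I(X_1,X_2;Z)=4-3\lambda,\qquad
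\rho_\emptyset=5-H(X_1,Z|U)\ge\lambda(1-\log\ell_B)-(1-\lambda)\log\ell_A.
\]
For every $\lambda\in[0,1]$, equality holds when $U$ is the class, $\mathsf B_0$ and $\mathsf B_1$ are equally likely, and the letters other than $\star$ are uniform within each class.

By \eqref{eq:special}, $\rho_{\{1\}}\le\rho_{\{1,2\}}$ and $\rho_{\{1\}}+\rho_{\{2\}}=\rho_{\{1,2\}}+\rho_\emptyset$. So the least sum rate allowed by \eqref{eq:r1}--\eqref{eq:r12} is $4-3\lambda+\rho_\emptyset^+$. Taking its infimum with no constraint, with $\rho_\emptyset<0$, and with $\rho_\emptyset\le0$ gives the first three columns.

The first row is self-starting, because the uniform input on class $\mathsf A$ is exact and has $H(X_1|Z)=1$. The last row is self-starting, because $\star$ can be used with small probability. In the two middle rows, an admissible product input with $H(X_1|Z)>0$ lies in $\mathsf B_0$ or $\mathsf B_1$ and has divergence at least $1$, so these rows are not self-starting. Their only exact input is uniform on class $\mathsf A$, and $\Rnc=\{R_1\ge0,R_2\ge4\}$. Theorem~\ref{th:main} now gives the last column.

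\section{Proof of Theorem~\ref{th:secrecy}}
\label{app:secrecy}

Here $T=X_1$. Abbreviate
\begin{gather*}
h=H(X_1|U),\qquad c=I(X_2;Y|U,X_1),\qquad\alpha=I(U,X_1;Z|V),\\
s_Y=I(X_1,X_2;Y|V),\qquad s_Z=I(X_1,X_2;Z|V).
\end{gather*}
By the chain rule, $s_Y-c=I(U,X_1;Y|V)$ and $s_Z-\alpha=I(X_2;Z|U,X_1)$.

\subsection{Achievability}

Let $(R_1,R_2)\ne(0,0)$ satisfy \eqref{eq:s1}--\eqref{eq:s4}, and let $\pi^{\mathrm u}$ be the uniform product input.

\textbf{Degenerate channels:} We use the fact that, on a single-user wiretap channel and for any input distribution, all rates below $I(X;Y)-I(X;Z)$ are achievable with strong secrecy~\cite{Csiszar,Hayashi}.

If $H(X_1|Z)=0$ under $\pi^{\mathrm u}$, then $Z$ determines $X_1$ under every input. Hence $h-\alpha=-I(U;Z|V)\le0$, so $R_1=0$, and \eqref{eq:s3} gives $R_2\le I(X_2;Y|U,X_1)-I(X_2;Z|U,X_1)$. Choosing the best pair $(u,x_1)$, Encoder~1 can send the constant $x_1$ while Encoder~2 uses a single-user code.

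If $I(X_2;Y|X_1)=0$ under $\pi^{\mathrm u}$, then neither output depends on $x_2$. So $R_2=0$ and $R_1\le I(X_1;Y|V)-I(X_1;Z|V)$, and a single-user code again suffices. From now on, assume that both quantities are positive under $\pi^{\mathrm u}$.

\textbf{Choice of rates:} Scale $(R_1,R_2)$ by $1-\epsilon$, and add a new value of both $V$ and $U$, of probability $\gamma\in(0,\epsilon]$, under which the input is $\pi^{\mathrm u}$. Then \eqref{eq:s1} and \eqref{eq:s2} become strict by the assumption just made. For small $\gamma$, so do \eqref{eq:s3} and \eqref{eq:s4}, because $R_1+R_2>0$. We may thus assume that all four are strict. Then there are $R_1',R_2'$ with
\begin{equation}
\alpha<R_1'<h-R_1,\qquad0<R_2'<c-R_2,\qquad s_Z<R_1'+R_2'<s_Y-R_1-R_2.
\label{eq:dummy}
\end{equation}
Indeed, under the first two conditions $R_1'+R_2'$ ranges over the interval $(\alpha,h+c-R_1-R_2)$. This meets the third interval, because $\alpha\le s_Z<\min(h+c,s_Y)-R_1-R_2$.

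\textbf{Code construction:} Let $K_k$ be uniform of rate $R_k'$. Use the tree code with $N_0=1$ and with $(M_k,K_k)$ as the index of Encoder~$k$. For $i\le r=\lceil n^{2/3}\rceil$, use $\pi^{\mathrm u}$ with constant $U$. For $i>r$, let $P_i$ be the conditional distribution given $V=v_i$, where $v^n$ is balanced for $P_V$. All the $P_i$ come from a fixed finite list, so \eqref{eq:hoeff} applies. For either output, w.h.p.
\begin{equation}
\log A_{S,j}=j\bar\rho_S+O(n^{2/3})\qquad\text{for all }S,j,
\label{eq:avg}
\end{equation}
where, by \eqref{eq:special}, the average drifts $\bar\rho_S$ are
\begin{center}
\begin{tabular}{c|cccc}
$S$&$\emptyset$&$\{1\}$&$\{2\}$&$\{1,2\}$\\\hline
output $Z$&$\alpha-h$&$\alpha$&$s_Z-h$&$s_Z$\\
output $Y$&$s_Y-c-h$&$s_Y-c$&$s_Y-h$&$s_Y$
\end{tabular}
\end{center}

\textbf{Probability of error analysis:} The receiver decodes both full indices by maximum likelihood. Apply Lemma~\ref{lem:tree} to the output $Y$. The likelihood ratio of the true indices is $A_{\{1,2\},n}$, which is a function of $\Omega$. By Markov's inequality and a union bound, the error probability given $\Omega$ is at most
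\[
\sum_{S\ne\{1,2\}}\frac{N_{S^c}\Lambda_S}{A_{\{1,2\},n}},
\]
where $N_k$ now has rate $\tilde R_k=R_k+R_k'$. By \eqref{eq:Lambda} and \eqref{eq:avg}, w.h.p.\ $\Lambda_S\le2^{n\bar\rho_S^++o(n)}$ and $A_{\{1,2\},n}\ge2^{ns_Y-o(n)}$. The three terms then have exponential growth rates at most
\[
\tilde R_1+\tilde R_2-\min(s_Y,h+c),\qquad\tilde R_2-c,\qquad\tilde R_1-\min(s_Y,h).
\]
All three are negative by \eqref{eq:dummy}, so the average error probability vanishes.

\textbf{Secrecy analysis:} For fixed messages, the labels indexed by $K_1$ and $K_2$ form a random tree code of rates $(R_1',R_2')$. By \eqref{eq:dummy}, we have $R_1'>\alpha$, $R_2'>(s_Z-h)^+$ and $R_1'+R_2'>s_Z$. So \eqref{eq:avg} gives \eqref{eq:suff} for this subcode when $S\ne\emptyset$. Since $\alpha<h$, w.h.p.
\[
\log A_{\emptyset,j}\le-rH_{\pi^{\mathrm u}}(X_1|Z)+O\big(\sqrt{n\log n}\big)\qquad\text{for all }j\ge r,
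\]
which gives \eqref{eq:suff} for $S=\emptyset$. For each code, $I(M_1,M_2;Z^n)$ is at most the average over the messages of $\D(P_{Z^n|m_1,m_2}\|\bar Q)$. By Lemma~\ref{lem:suff}, the expected leakage is $O(1/n)$. Hence some sequence of codes makes the sum of the error probability and the leakage vanish.

\subsection{Converse}

Let $J$ be uniform on $[n]$ and independent of everything else. Set $V=(J,Z^{J-1})$ and $U=(V,X_1^{J-1})$, and let $X_1,X_2,Y,Z$ be the symbols at time $J$. By \eqref{eq:factor}, with $(M_k,K_k)$ in place of $M_k$, the joint distribution has the required form. We have
\begin{align*}
H(X_1^n|Z^n)&\stackrel{(a)}{=}nH(X_1,Z|U)-nH(Z|V)=n(h-\alpha),\\
I(X_2^n;Y^n,Z^n|X_1^n)&\stackrel{(b)}{\le}nI(X_2;Y,Z|U,X_1)\stackrel{(c)}{=}nc,\\
I(X_2^n;Y^n|X_1^n,Z^n)&\stackrel{(b)}{\le}nI(X_2;Y|U,X_1,Z)\stackrel{(c)}{=}n(c-s_Z+\alpha),\\
I(X_1^n,X_2^n;Y^n|Z^n)&\stackrel{(b)}{\le}nI(X_1,X_2;Y|V,Z)\stackrel{(c)}{=}n(s_Y-s_Z),
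\end{align*}
where (a) is the chain rule applied to $H(X_1^n,Z^n)-H(Z^n)$, (b) holds because the channel is memoryless and conditioning reduces entropy, and (c) holds by degradedness. In particular, the right sides of \eqref{eq:s1}--\eqref{eq:s4} are nonnegative.

Fano's inequality gives $H(M_1,M_2|Y^n)=o(n)$. Since $M_1\to X_1^n\to Y^n$ is a Markov chain, also $H(M_1|X_1^n)=o(n)$. Using the secrecy condition and the independence of $M_2$ and $X_1^n$, we obtain, up to terms $o(n)$,
\begin{align*}
nR_1&\le H(M_1|Z^n)\le H(X_1^n|Z^n),\\
nR_2&\le H(M_2|X_1^n)\le I(X_2^n;Y^n,Z^n|X_1^n),\\
n(R_1+R_2)&\le H(M_1,M_2|Z^n)\le H(X_1^n|Z^n)+I(X_2^n;Y^n|X_1^n,Z^n),\\
n(R_1+R_2)&\le H(M_1,M_2|Z^n)\le I(X_1^n,X_2^n;Y^n|Z^n).
\end{align*}
Thus \eqref{eq:s1}--\eqref{eq:s4} hold up to some $\epsilon_n\to0$. They hold exactly for the pair $((R_1-\epsilon_n)^+,(R_2-\epsilon_n)^+)$, so $(R_1,R_2)$ lies in the stated closure.

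\end{document}
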